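\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\mathscr L}
\newcommand{\cH}{\mathscr H}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\HI}[1]{\ensuremath{(\mathrm H_{#1})}}

\title[A characterisation of the Harnack inequality]{A characterisation of the Harnack inequality for fractional powers of parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the conservative Markov generators $\La$ for which $(\partial_t-\La)^s$ satisfies a scale invariant Harnack inequality. The necessary and sufficient condition consists of two inequalities for the transition function, and it is the same for every $s\in(0,1)$. No symmetry, locality or reference measure is assumed. For symmetric generators, local or not, the constants are uniform in $s$ exactly when $\partial_t-\La$ satisfies the Harnack inequality. In general, neither of the inequalities for $\partial_t-\La$ and $(\partial_t-\La)^s$ implies the other.
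\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The usual route to a Harnack inequality for $\cH^s=(\partial_t-\La)^s$ is the extension method of Caffarelli and Silvestre \cite{CS}. For $\La=\Delta$ the extension problem was developed by Nystr\"om and Sande \cite{NS} and by Stinga and Torrea \cite{ST}, and the inequality can be found in \cite{ST, BaG}. Operators in divergence form are treated in \cite{BDS, LN}. Banerjee, Garofalo, Munive and Nhieu \cite[Theorem 1.2]{BGMN} proved it for sub-Laplacians satisfying the doubling condition and the Poincar\'e inequality. By \cite{Gr, Sa}, their hypotheses amount to the Harnack inequality for $\cH=\partial_t-\La$. All these results give sufficient conditions, and in all of them $\La$ is a local operator.

Our purpose is to find the exact condition. Throughout, $(M,d)$ is a locally compact separable metric space, and $\La$ is the generator of a Hunt process $X$ on $M$ with transition function $P_t(x,A)$ and $P_t(x,M)=1$. We fix an exponent $\beta\ge1$, so that $r^\beta$ is the time attached to the length $r$. This allows for:
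\begin{itemize}
\item[(i)] the sub-Laplacians of \cite{BGMN}, with $\beta=2$;
\item[(ii)] diffusions on fractals, with $\beta>2$;
\item[(iii)] nonlocal operators, such as the stable-like ones of \cite{CK};
\item[(iv)] non-symmetric operators, with or without jumps.
\end{itemize}
(An exponent $\beta<1$ becomes $1$ when $d$ is replaced by $d^\beta$.) Solutions are nonnegative in the whole of $M\times\R$ and are defined by the mean value property, see Definition \ref{sol}. Remark \ref{old} shows that the solutions considered in \cite{BGMN} are covered. For $0<s\le1$ we say that \HI{s} holds if there are $\delta\in(0,1)$ and $C$ such that, for all $x,t,r$, every solution of $\cH^su=0$ in $B(x,r)\times(t,t+5r^\beta)$ satisfies
\[
\sup_{B(x,\delta r)\times[t+r^\beta,t+2r^\beta]}u\ \le\ C\inf_{B(x,\delta r)\times[t+3r^\beta,t+4r^\beta]}u .
\]
The main theorem reads as follows.

\begin{theorem}\label{main}
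The following statements are equivalent.
\begin{itemize}
\item[(i)] \HI{s} holds for some $s\in(0,1)$.
\item[(ii)] \HI{s} holds for every $s\in(0,1)$.
\item[(iii)] There are $\delta,C>0$ such that, for all $x,x'\in M$ and all Borel sets $A\subset M$,
\begin{align}
P_t(x,A)&\le C\,P_{2t}(x',A)&&\text{if } t>0,\ d(x,x')\le\delta t^{1/\beta},\tag{K1}\label{K1}\\
\frac{P_t(x,A)}{t}&\le C\,\frac{P_T(x,A)}{T}&&\text{if } 0<t\le T\le d(x,A)^\beta.\tag{K2}\label{K2}
\end{align}
\end{itemize}
\end{theorem}

The endpoint $s=1$ cannot be included. The next result describes how it is related to the other values of $s$. We call $X$ \emph{symmetric} if $P_t$ is symmetric with respect to a Radon measure of full support, and a \emph{diffusion} if its paths are continuous.

\begin{theorem}\label{unif}
\begin{itemize}
\item[(a)] \HI{s} holds with $\delta$ and $C$ independent of $s\in(0,1)$ if and only if \HI{1} and \eqref{K2} hold.
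\item[(b)] If $X$ is symmetric, or is a diffusion, then \HI{1} implies \eqref{K2}. It is therefore equivalent to \HI{s} with constants independent of $s\in(0,1)$.
\item[(c)] If $X$ is a diffusion, then \HI{s} for a single $s\in(0,1)$ implies \HI{1}.
\item[(d)] There is a process which satisfies \HI{1}, but \HI{s} for no $s\in(0,1)$. There is a symmetric process which satisfies \HI{s} for all $s\in(0,1)$, but not \HI{1}.
\end{itemize}
\end{theorem}

In particular, the theorem of \cite{BGMN} extends, with a constant independent of $s$, to every conservative symmetric process satisfying \HI{1}. For jump processes that condition was characterised by Chen, Kumagai and Wang \cite{CKW}.

For diffusions we can also say which other functions of $\cH$ inherit the Harnack inequality. Let $\phi\not\equiv0$ be a Bernstein function with $\phi(0)=0$, and define \HI{\phi} as above with $\phi(\cH)$ in place of $\cH^s$. Let $\pi_a$ be the law of the overshoot over the level $a$ of the subordinator with Laplace exponent $\phi$.

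\begin{theorem}\label{bern}
Let $X$ be a diffusion satisfying \HI{1}. Then \HI{\phi} holds if and only if
\begin{equation}\label{O}
\pi_a\le C\pi_b\qquad\text{for all } 0<a\le b\le 2a .
\end{equation}
If $\phi$ is a complete Bernstein function, so that $1/\phi(\la)=c+\int_0^\infty e^{-\la t}v(t)dt$ with $v$ completely monotone, then \eqref{O} is equivalent to $\sup_{t>0}v(t)/v(2t)<\infty$.
\end{theorem}

The last condition holds for $\log(1+\la)$, $\la+\la^s$ and $(1+\la)^s-1$. It fails for $v(t)=\sum_n k_ne^{-k_nt}$ with $k_n=2^{-n^2}$, since then $v(N/k_n)/k_n\to e^{-N}$ for every $N>0$.

For the time-independent operator $(-\La)^s$, Harnack inequalities were obtained in \cite{FF} on Carnot groups and in \cite{BLS} under sub-Gaussian bounds, again by extension. Our proofs use no extension problem. They rest on Lemma \ref{rep}, a local version of the overshoot representation used for the Cauchy problem in \cite{HJT, BT}. The separate treatment of near and far data in Section \ref{suff} follows Bass and Levin \cite{BL} and Chen and Kumagai \cite{CK}. The parabolic Harnack inequality of a process was used to study its subordinates in \cite{KSV}. Inequality \eqref{J} below is a finite-time form of the condition UJS of \cite{BBK}, and our use of it in both variables is related to \cite{LM}.

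Section \ref{prel} contains the definitions and three lemmas. We prove the necessity of \eqref{K1} and \eqref{K2} in Section \ref{nec}, and their sufficiency in Section \ref{suff}. Theorem \ref{bern} is proved in Section \ref{diff}, and Theorem \ref{unif} in Sections \ref{un} and \ref{ex}.

\section{Preliminaries}\label{prel}

All functions are universally measurable. For $\xi=(x,t)\in M\times\R$ we let
\[
Q(\xi,r)=B(x,r)\times(t-r^\beta,t+r^\beta).
\]
Since $\beta\ge1$, these sets are the balls of a metric. Under $\PP_\xi$ the process $X$ starts at $x$, and $Y_a=(X_a,t-a)$. The semigroup of $Y$ is $P^{\cH}_au(x,t)=P_a[u(\cdot,t-a)](x)$. Let $S$ be an independent subordinator with Laplace exponent $\phi$. Then $Z_\ell=Y_{S_\ell}$ is a right-continuous strong Markov process with generator $-\phi(\cH)$. For $\phi(\la)=\la$ we have $Z=Y$, while $\phi(\la)=\la^s$ gives Balakrishnan's formula
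\[
\cH^su=\frac{s}{\Gamma(1-s)}\int_0^\infty (u-P^{\cH}_au)\,\frac{da}{a^{1+s}},\qquad 0<s<1 .
\]
For an open set $D\subset M\times\R$ we put $\tau_D=\inf\{a\ge0:Y_a\notin D\}$ and $\zeta_D=\inf\{\ell\ge0:Z_\ell\notin D\}$. Both are finite if $D$ is bounded, and $\omega^D_\xi$ then denotes the law of $Y_{\tau_D}$ under $\PP_\xi$. For a ball $B\subset M$, we write $\tau_B$ for the exit time of $X$, and $P^B_tf(x)=\E_x[f(X_t);\tau_B>t]$. Recall that a Hunt process is almost surely continuous at any fixed time.

\begin{definition}\label{sol}
A function $u:M\times\R\to[0,\infty]$ is a \emph{solution} of $\phi(\cH)u=0$ in an open set $\Omega$ if $u(\xi)=\E_\xi u(Z_{\zeta_D})$ for every bounded open set $D$ with $\overline D\subset\Omega$ and every $\xi\in D$. Solutions of $\cH u=0$ are called \emph{caloric}.
\end{definition}

By the strong Markov property, $\E_\xi[g(Z_{\zeta_\Omega});\zeta_\Omega<\infty]$ is a solution in $\Omega$ for every $g\ge0$. So is $\E_\xi\int_0^\infty g(Z_\ell)d\ell$, provided that $g=0$ in $\Omega$.

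Let $\nu$ be the L\'evy measure of $S$, and let $U(da)=\int_0^\infty\PP(S_\ell\in da)d\ell$. With $\ell_a=\inf\{\ell:S_\ell\ge a\}$, the measure $\pi_a$ is the law of $S_{\ell_a}-a$. By \cite[Chap.~III]{Be},
\begin{equation}\label{fp}
\PP(S_{\ell_a-}\in d\sigma,\ S_{\ell_a}-S_{\ell_a-}\in dz)=U(d\sigma)\nu(dz)\qquad\text{on }\{\sigma<a<\sigma+z\}.
\end{equation}
For $\phi(\la)=\la^s$, $0<s<1$, this accounts for the whole mass, and with $c_s=\sin(\pi s)/\pi$,
\begin{equation}\label{stable}
U(da)=\frac{a^{s-1}da}{\Gamma(s)},\qquad \nu(da)=\frac{s\,a^{-1-s}da}{\Gamma(1-s)},\qquad \pi_a(dz)=\frac{c_s\,a^s\,dz}{z^s(a+z)} .
\end{equation}
For $s=1$ we have $\pi_a=\delta_0$. Hence, for $0<s\le1$,
\begin{equation}\label{piab}
\pi_a\le (b/a)^{1-s}\pi_b,\qquad 0<a\le b .
\end{equation}

\begin{lemma}\label{rep}
Let $u$ be a solution in $\Omega$, let $D$ be bounded and open with $\overline D\subset\Omega$, and let $\xi=(x,t)\in D$. Then
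\[
u(\xi)=\E_\xi\int u(Y_{\tau_D+z})\,\pi_{\tau_D}(dz)=\iint P^{\cH}_zu(y,\sigma)\,\pi_{t-\sigma}(dz)\,\omega^D_\xi(dy,d\sigma).
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_D$ and condition on $Y$. Then $\ell_\tau$ is a stopping time for $S$, the overshoot $O=S_{\ell_\tau}-\tau$ has law $\pi_\tau$, and $S'_\ell=S_{\ell_\tau+\ell}-S_{\ell_\tau}$ is a copy of $S$ independent of $O$. Since $Z_\ell\in D$ for $\ell<\ell_\tau$, the point $Z_{\zeta_D}$ is the exit point from $D$ of the path $\ell\mapsto Y_{\tau+O+S'_\ell}$. Integrate with respect to $O=z$, and apply the strong Markov property of $Y$ at $\tau$ and then the Markov property at $z$. This gives the result, because $\E_{\xi'}u(Z_{\zeta_D})=u(\xi')$ for every $\xi'\in M\times\R$.
\end{proof}

We often rescale, replacing $d$, $X_t$, $S$ by $d/r$, $X_{r^\beta t}$, $r^{-\beta}S$. This preserves \HI{s}, \eqref{K1}, \eqref{K2} and \eqref{O}, with their constants.

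\begin{lemma}\label{shape}
Each of the following is equivalent to \HI{\phi}, and the relations between the constants do not involve $\phi$.
\begin{itemize}
\item[(a)] For every $\Lambda\ge1$ there are $\delta\in(0,1)$ and $C$ such that $u(x_1,t_1)\le Cu(x_2,t_2)$ whenever $x_1,x_2\in B(x,\delta r)$, $r^\beta/\Lambda\le t_2-t_1\le\Lambda r^\beta$, and $u$ is a solution in $B(x,r)\times(t_1-r^\beta/\Lambda,t_2+r^\beta/\Lambda)$.
\item[(b)] There are $K\ge2$ and $C$ such that $u(x,t)\le Cu(x',t+r^\beta)$ whenever $d(x,x')<r/K$ and $u$ is a bounded solution in $Q((x,t),Kr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly (a) implies \HI{\phi}, which implies (b). Assume (b). In any $D$ as in Definition \ref{sol}, a solution is the increasing limit of the bounded solutions $\E_\xi(u\wedge n)(Z_{\zeta_D})$. So, after enlarging $K$, we may drop boundedness. Divide $[t_1,t_2]$ into $n$ intervals of length $\rho^\beta$, with $n=n(\Lambda,K,\beta)$ so large that $K\rho\le r/2$ and $(K\rho)^\beta\le r^\beta/\Lambda$. Apply (b) on each of them, moving from $x_1$ to $x_2$ on the first one. This gives (a) with $2\delta=(n\Lambda)^{-1/\beta}/K$.
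\end{proof}

For $0\le\gamma\le1$ we consider the condition
\begin{equation}\tag{K$_\gamma$}
P_t(x,A)\le C(t/T)^\gamma P_T(x,A)\qquad\text{if } 0<t\le T\le d(x,A)^\beta .
\end{equation}
For $\gamma=1$ this is \eqref{K2}.

\begin{lemma}\label{ker}
Assume \eqref{K1}.
\begin{itemize}
\item[(a)] There is $K_0$ such that, for every $\Lambda\ge1$,
\begin{equation}\label{chain}
P_t(x,\cdot)\le C_\Lambda P_{t'}(x',\cdot)\qquad\text{if } t+K_0d(x,x')^\beta\le t'\le\Lambda t .
\end{equation}
\item[(b)] Suppose there are $K\ge1$ and $C$ such that, after any rescaling, $P_t(x,A)\le Ct^\gamma P_K(x,A)$ for $t\le1/K$ and $d(x,A)\ge K$. Then $(\mathrm K_\gamma)$ holds.
\item[(c)] If \eqref{K2} holds, then
\begin{equation}\label{exit}
\PP_x(\tau_{B(x,r)}\le t)\le Ct/r^\beta .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Composing \eqref{K1} at time $h\le t$ with $P_{t-h}$ gives $P_t(x,\cdot)\le CP_{t+h}(x',\cdot)$ for $d(x,x')\le\delta h^{1/\beta}$. Use this at most $\Lambda$ times with $x'=x$ to reach the time $(t+t')/2$, and once more to reach $(x',t')$. We can take $K_0=2\delta^{-\beta}$.

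(b) Rescale so that $T=K^\beta$. If $t\le1/K$, use the hypothesis and then \eqref{chain}. Otherwise \eqref{chain} alone suffices.

(c) By \eqref{K2}, $P_{t'}(y,B(y,r/2)^c)\le Ct/r^\beta$ for all $y$ and $t'\le t$. If $\tau=\tau_{B(x,r)}\le t$, then either $d(x,X_t)\ge r/2$ or $d(X_\tau,X_t)\ge r/2$. Now apply the strong Markov property.
\end{proof}

\section{Necessity of the conditions on the transition function}\label{nec}

\begin{proposition}\label{necp}
If \HI{s} holds for some $s\in(0,1)$, then \eqref{K1} and \eqref{K2} hold.
\end{proposition}

\begin{proof}
We first test the Harnack inequality on the fundamental solution. For a bounded continuous $f\ge0$, the function
\[
\frac{\Gamma(s)}{\ve}\,\E_{(y,t)}\int_0^\infty(f\otimes\one_{(-\ve,0)})(Z_\ell)\,d\ell=\frac1\ve\int_{t\vee0}^{(t+\ve)\vee0}a^{s-1}P_af(y)\,da
\]
is a solution in $M\times(0,\infty)$, and also in $B(x,1)\times\R$ if $f=0$ in $B(x,1)$. For $t>0$ it tends to $t^{s-1}P_tf(y)$ as $\ve\to0$. Lemma \ref{shape}(a) now gives \eqref{K1}. It also gives $t^{s-1}P_t(x,A)\le CP_2(x,A)$ for $t\le1/2$ and $d(x,A)\ge2$. Thus $(\mathrm K_{1-s})$ holds, by Lemma \ref{ker}(b).

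The main point is to raise the exponent to $1$. We claim that
\begin{equation}\label{boot}
(\mathrm K_\gamma)\ \text{with}\ \gamma\ne s\quad\Longrightarrow\quad(\mathrm K_{\gamma'})\ \text{with}\ \gamma'=\min\{1,\gamma+1-s\}.
\end{equation}
Finitely many applications of \eqref{boot} give \eqref{K2}; if the value $\gamma=s$ occurs, we decrease it slightly.

Let $d(x,A)\ge3$, $B=B(x,1)$ and $h(y,t)=P_t(y,A)$. Put $K=K_0+3$ and $m=h(x,K)$. By $(\mathrm K_\gamma)$ and \eqref{chain},
\begin{equation}\label{hb}
h(y,\sigma)\le Cm\sigma^\gamma,\qquad y\in\overline B,\ 0<\sigma\le1 .
\end{equation}
Fix $\ve\le1/4$, write $\zeta=\zeta_{B\times\R}$, and define
\[
u(y,t)=\E_{(y,t)}\big[(h\one_{M\times(0,\ve]})(Z_\zeta);\zeta<\infty\big]=\PP_y(t-\ve\le S_\zeta<t,\ X_t\in A).
\]
The second equality holds because, given $S$, the variable $S_\zeta$ is a stopping time for $X$. Since $u$ is a solution in $B\times\R$, we have $u(x,\ve)\le Cu(x,1)$. We estimate the two sides.

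Let $\ell^*=\ell_{1-\ve}$ and $G=S_{\ell^*-}$. On the event defining $u(x,1)$ we have $\ell^*\le\zeta$. Hence $S_{\ell^*}<1$ and, almost surely, $X_G=X_{G-}\in\overline B$. Condition on $S$ and use the Markov property at $G$. By \eqref{hb} and \eqref{fp},
\begin{align}
u(x,1)&\le Cm\,\E\big[(1-G)^\gamma;S_{\ell^*}<1\big]\notag\\
&\le Cm\int_\ve^1(1-\sigma)^{s-1}\big[(\sigma-\ve)^{-s}-\sigma^{-s}\big]\sigma^\gamma d\sigma\le Cm\ve^{\gamma'}.\label{up}
\end{align}
In the last step the range $\sigma<2\ve$ contributes $O(\ve^{\gamma+1-s})$, and elsewhere the bracket is at most $C\ve\sigma^{-1-s}$.

Next let $\eta\in(0,1)$ and $(1-\eta)\ve\le a<\ve$. By $(\mathrm K_{1-s})$,
\begin{align*}
\PP_x(X_a\in B,\ X_\ve\in A)&=\E_x[h(X_a,\ve-a);X_a\in B]\\
&\le C\eta^{1-s}\,\E_xh(X_a,2\ve-a)=C\eta^{1-s}h(x,2\ve).
\end{align*}
Fix $\eta$ so that $C\eta^{1-s}\le1/4$, and let $R=S_{\ell_{(1-\eta)\ve}}$. By \eqref{stable}, $c=\PP(R<\ve)$ is positive and independent of $\ve$. If $R<\ve$ and $X_R\notin B$, then $S_\zeta<\ve$. As $R$ is independent of $X$,
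\begin{equation}\label{low}
u(x,\ve)\ge\PP_x(R<\ve,\ X_R\notin B,\ X_\ve\in A)\ge c\big(h(x,\ve)-\tfrac14h(x,2\ve)\big).
\end{equation}
By \eqref{up} and \eqref{low}, the function $F(\ve)=\ve^{-\gamma'}h(x,\ve)$ satisfies $F(\ve)\le\frac12F(2\ve)+Cm$ for $\ve\le1/4$. By \eqref{hb}, $F\le Cm$ on $[1/4,1/2]$. Therefore $F\le Cm$ on $(0,1/2]$, and Lemma \ref{ker}(b) proves \eqref{boot}.
\end{proof}

\section{Proof of the Harnack inequality for $\cH^s$}\label{suff}

\begin{proposition}\label{suffp}
Assume \eqref{K1} and \eqref{exit}. Suppose either that $0<s<1$ and \eqref{K2} holds, or that $s=1$ and $X$ is a diffusion. Then \HI{s} holds.
\end{proposition}

For $s<1$ we shall use the Ikeda--Watanabe formula: if $D$ is bounded and open, $\xi\in D$, and $g\ge0$ vanishes on $\overline D$, then
\begin{equation}\label{IW}
\E_\xi g(Z_{\zeta_D})=\E_\xi\int_0^{\zeta_D}Ng(Z_\ell)\,d\ell,\qquad Ng=\int_0^\infty P^{\cH}_ag\,\nu(da).
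\end{equation}
Indeed, the countably many jump times of $X$ almost surely avoid the closed range of $S$, so $Z$ jumps only when $S$ does. Then \eqref{IW} follows from the compensation formula for $S$ and the Markov property of $X$.

\begin{proof}[Proof of Proposition \ref{suffp}]
Let $K=2+4^\beta K_0$. For $\xi=(x,t)$ and a bounded solution $u$, put
\[
Q^+(\xi,r)=B(x,r)\times[t+Kr^\beta,t+2Kr^\beta],\qquad m(\xi,r)=\inf_{Q^+(\xi,r)}u .
\]
By \eqref{exit}, $P_{\ve_0}(x,B(x,1))\ge1/2$ for some fixed $\ve_0\le1$. By \eqref{chain} and \eqref{exit} there are then $c>0$ and a large constant $L$ such that
\begin{equation}\label{pos}
\PP_{x'}\big(X_a\in B(x,1),\ \tau_{B(x,L/2)}>a\big)\ge c\qquad\text{if } d(x,x')<4,\ 2K\le a\le2\cdot4^\beta K .
\end{equation}
We shall prove that, if $u$ is a bounded solution in $Q(\xi,Lr)$, then
\begin{align}
m(\xi,r)&\le C_1m(\xi,4r),\label{A}\\
u(\xi)&\le C_\eta\,m(\xi,4r)+\eta\sup_{Q(\xi,3r)}u\qquad\text{for every }\eta>0,\label{B}
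\end{align}
where $C_1\ge1$. We may take $r=1$ and $\xi=(x,0)$.

\emph{Step 1: proof of \eqref{A}.} Let $\xi'=(x',t')\in Q^+(\xi,4)$, and apply Lemma \ref{rep} in $B(x,L/2)\times(2K,t'+1)$. We keep only the overshoots $z\le K$, and the paths in \eqref{pos} with $a=t'-2K+z$. This gives
\[
u(\xi')\ge c\,\pi_{t'-2K}([0,K])\,m(\xi,1)\ge c'm(\xi,1).
\]

\emph{Step 2: the near data.} Let $Q=Q(\xi,1)$ and $\mathsf M=\sup_{Q(\xi,3)}u$. We have $u(\xi)=w(\xi)+\E_\xi g(Z_{\zeta_Q})$, where
\[
w(\xi')=\E_{\xi'}(u\one_{Q(\xi,3)})(Z_{\zeta_Q}),\qquad g=u\one_{(M\times(-\infty,0))\setminus Q(\xi,3)} .
\]
The function $w$ is a solution in $Q$, and $w\le\min\{u,\mathsf M\}$ everywhere. Let $\rho=4^{-j}$ with $j$ large. For $\xi'=(y,t)\in\{\xi\}\cup Q^+(\xi,\rho)$ put $a=t+\rho^\beta$ and
\[
\tilde w(\xi')=\E_{\xi'}\int w(Y_{a+z})\,\pi_a(dz)=\int P_aP_z[w(\cdot,-\rho^\beta-z)](y)\,\pi_a(dz).
\]
Apply Lemma \ref{rep} in $B(x,1/2)\times(-\rho^\beta,1/2)$. The exit time equals $a$ unless $X$ leaves $B(x,1/2)$ earlier. Hence $|w(\xi')-\tilde w(\xi')|\le C\rho^\beta\mathsf M$, by \eqref{exit}. By \eqref{chain} and \eqref{piab}, $\tilde w(\xi)\le C\tilde w(\xi')$ for $\xi'\in Q^+(\xi,\rho)$. Using \eqref{A} we conclude that, with $C$ independent of $j$,
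\begin{equation}\label{near}
w(\xi)\le Cm(\xi,\rho)+C\rho^\beta\mathsf M\le CC_1^{j+1}m(\xi,4)+C4^{-j\beta}\mathsf M .
\end{equation}

\emph{Step 3: the far data.} In view of \eqref{near}, to obtain \eqref{B} it is enough to show that
\begin{equation}\label{far}
\E_\xi g(Z_{\zeta_Q})\le Cm(\xi,4).
\end{equation}
If $s=1$, the left-hand side vanishes by continuity of the paths. Let $s<1$ and $g_\sigma=g(\cdot,\sigma)$. Fix $(y',t')\in Q^+(\xi,1)$ and put $F(\sigma)=(t'-\sigma)^{-1-s}P_{t'-\sigma}g_\sigma(y')$. Thus $Ng(y',t')$ is a constant multiple of $\int_{-\infty}^0F$. Let $(y,t)\in Q$ with $t\le0$. If $-2<\sigma<t$, then $g_\sigma=0$ in $B(x,3)$, and \eqref{K2} and \eqref{chain} give
\[
P_{t-\sigma}g_\sigma(y)\le C(t-\sigma)P_2g_\sigma(y)\le C(t-\sigma)F(\sigma).
\]
If $\sigma\le-2$, then \eqref{chain} gives $(t-\sigma)^{-1-s}P_{t-\sigma}g_\sigma(y)\le CF(\sigma)$. By \eqref{IW} and \eqref{stable},
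\[
\E_\xi g(Z_{\zeta_Q})\le C\int_{-1}^0|t|^{s-1}\int_{-\infty}^t\big(1+(t-\sigma)^{-s}\big)F(\sigma)\,d\sigma\,dt\le C\,Ng(y',t').
\]
Here we used $\int_\sigma^0|t|^{s-1}(t-\sigma)^{-s}dt=1/c_s$. This is where the exponent $1$ in \eqref{K2} is needed. On the other hand, let $\xi''=(x'',t'')\in Q^+(\xi,4)$ and $D=B(x,L/2)\times(1,t''+1)$. By \eqref{IW} and \eqref{pos},
\[
u(\xi'')\ge\E_{\xi''}\int_0^{\zeta_D}Ng(Z_\ell)\,d\ell\ge c\,U([t''-2K,t''-K])\inf_{Q^+(\xi,1)}Ng .
\]
The last two displays prove \eqref{far}, and hence \eqref{B}.

\emph{Step 4: iteration.} Let $u$ be a bounded solution in $Q(\xi_0,L+1)$, where $\xi_0=(x_0,0)$. Let $\xi^*=(x^*,4^\beta K+1)$ with $d(x_0,x^*)<3$. For $\xi\in Q(\xi_0,1)$ we have $\xi^*\in Q^+(\xi,4)$, so \eqref{A} gives $m(\xi,4^{1-k})\le C_1^ku(\xi^*)$. For $k\ge2$ let $\mathsf M_k=\sup_{Q(\xi_0,1-4^{1-k})}u$. From \eqref{B} with $r=4^{-k}$ we obtain
\[
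\mathsf M_k\le C_\eta C_1^ku(\xi^*)+\eta\,\mathsf M_{k+1}.
\]
Take $\eta=1/(2C_1)$ and iterate. Since $u$ is bounded, $u(\xi_0)\le\mathsf M_2\le Cu(\xi^*)$. After rescaling, this is condition (b) of Lemma \ref{shape}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{necp}, (i) implies (iii). By Lemma \ref{ker}(c) and Proposition \ref{suffp}, (iii) implies (ii). The remaining implication is trivial.
\end{proof}

\section{Bernstein functions of $\cH$}\label{diff}

\begin{proof}[Proof of Theorem \ref{bern}]
For a Borel set $I\subset[0,\infty)$, the probability that $Z$ leaves $M\times(0,\infty)$ through $M\times(-I)$ is a solution in $M\times(0,\infty)$, where it equals $\pi_t(I)$. Thus \HI{\phi} implies \eqref{O}, by Lemma \ref{shape}(a) with $r^\beta=b-a$ and $\Lambda=1$.

Conversely, \eqref{O} gives $\pi_a\le C(b/a)^\gamma\pi_b$ for all $a\le b$, with some $\gamma>0$. The function $\PP_y(\tau_{B(x,r)}>t)$ is caloric in $B(x,r)\times\R$ and equals $1$ at $(x,0)$. So \HI{1} yields $\PP_x(\tau_{B(x,r)}>r^\beta)\ge c$. To leave $B(x,r)$, a continuous path must leave $n=\lfloor ra^{-1/\beta}\rfloor$ successive balls of radius $a^{1/\beta}$, each centred at the previous exit point. Therefore
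\begin{equation}\label{fast}
\PP_x(\tau_{B(x,r)}\le a)\le(1-c)^n\le C(a/r^\beta)^\gamma .
\end{equation}
Take $\delta$ from Lemma \ref{shape}(a) for $\cH$, with $\Lambda=2$. Let $\xi=(x,0)$, $\xi'=(x',1)$ with $d(x,x')<\delta$, and
\[
D=B(x,1)\times(-1,2),\qquad D'=B(x,\delta/2)\times(-1/2,1/2).
\]
Then $\omega^D_{\xi''}\le C\omega^D_{\xi'}$ for all $\xi''\in\overline{D'}$. Under $\PP_\xi$ we have $Y_{\tau_{D'}}\in\overline{D'}$, and $Y_{\tau_D}$ can lie in $\{\sigma\ge-a\}$ only if $\tau_{D'}\le a$. By the strong Markov property and \eqref{fast}, $\omega^D_\xi\le Ca^\gamma\omega^D_{\xi'}$ on $\{-a\le\sigma<-a/2\}$. Taking $a=2^{-k}$, $k\ge0$, we find
\[
\omega^D_\xi(dy,d\sigma)\le C|\sigma|^\gamma\,\omega^D_{\xi'}(dy,d\sigma),\qquad -1\le\sigma<0 .
\]
In the same range $\pi_{-\sigma}\le C|\sigma|^{-\gamma}\pi_{1-\sigma}$. Lemma \ref{rep} now gives $u(\xi)\le Cu(\xi')$ for every solution in a neighbourhood of $\overline D$. By rescaling and Lemma \ref{shape}, \HI{\phi} holds.

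Now let $\phi$ be a complete Bernstein function with drift $\mathsf d$. Then $U=c\delta_0+v(t)dt$ and $\nu(dt)=\nu(t)dt$, where $v$ and $\nu$ are completely monotone, hence nonincreasing and log-convex, see \cite{SSV}. The identity $U([a,a+\ve))=\int U([0,\ve-z))\pi_a(dz)$ shows that \eqref{O} implies $v(a)\le Cv(2a)$.

Suppose, conversely, that $v(t)\le C_0v(2t)$ for all $t$. We may assume $\nu\not\equiv0$. The function $U(t)=U([0,t])$ is concave. By \eqref{fp} and the creeping formula in \cite[Chap.~III]{Be}, $\pi_a$ has an atom of mass $\mathsf dv(a)$ at $0$, and on $z>0$ it has the density
\[
\pi_a(z)=\int_{[0,a)}\nu(a-\sigma+z)\,U(d\sigma).
\]
Let $a\le b\le2a$. The atoms satisfy \eqref{O}. The part of the integral with $\sigma>a/2$ is at most $C_0^2\pi_b(z)$, by the substitution $\sigma\mapsto\sigma+b-a$. So it is enough to show that
\begin{equation}\label{goal}
U(a)\,\nu(a/2+z)\le C\pi_b(z).
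\end{equation}
Let $K$ be a large constant. If $U(a)\le Kav(a)$, then \eqref{goal} follows from $\pi_b(z)\ge\frac a2v(2a)\nu(a/2+z)$. Assume that $av(a)<U(a)/K$. The identity $-(1/\phi)'=\phi'/\phi^2$ means that $tv(t)dt=U*U*\kappa$, where $\kappa=\mathsf d\delta_0+t\nu(t)dt$. For $0<\eta<1$ it implies
\begin{align}
tv(t)&\ge\tfrac t2\,U(t/4)^2\nu(t),\label{c1}\\
tv(t)&\le tU(t)^2\nu(t/3)+2v(t/3)U(t)\kappa([0,t]),\label{c2}\\
U(t)^2\kappa([0,t])&\le\int_0^{3t}\sigma v(\sigma)d\sigma\le\eta tU(t)+9t^2v(\eta t).\label{c3}
\end{align}
For \eqref{c1} we restricted both factors $U$ to $[0,t/4]$. For \eqref{c2} we used that one of the three variables is at least $t/3$. Take $t=6a$. By \eqref{c3} and the doubling of $v$,
\[
U(t)\kappa([0,t])\le(\eta+C_\eta/K)\,t\le t/(4C_0^2),
\]
if we choose first $\eta$ and then $K$. The last term of \eqref{c2} can then be absorbed, and $v(6a)\le2U(6a)^2\nu(2a)$. With \eqref{c1} at $t=a/2$, this gives $\nu(a/2)\le C\nu(2a)$. By log-convexity, $\nu(a/2+z)\le C\nu(2a+z)$ for all $z>0$. Since $\pi_b(z)\ge U(a)\nu(2a+z)$, we obtain \eqref{goal}.
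\end{proof}

\section{Uniformity with respect to $s$}\label{un}

We start with a consequence of \HI{1}. Let $B=B(x,r)$, let $g\ge0$ vanish in $B$, and let $z>0$. The function $\E_y[P_{t-\tau_B}g(X_{\tau_B});\,0\le t-\tau_B<z]$ is caloric in $B\times\R$. At $t=a+z$, $a\ge0$, it equals $P^B_aP_zg(y)$. With $\delta$ and $C$ as in Lemma \ref{shape}(a), we thus have
\begin{equation}\label{J}
P^B_aP_zg(x_1)\le C\,P^B_{a'}P_zg(x_2),\qquad x_1,x_2\in B(x,\delta r),\quad r^\beta/\Lambda\le a'-a\le\Lambda r^\beta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{unif}(a)]
Assume \HI{1} and \eqref{K2}. In this proof no constant depends on $s$. Let $\xi=(x,0)$, $\xi'=(x',1)$ and $\hat D=B(x,1)\times(-2,2)$. Let $u$ solve $\cH^su=0$ near the closure of $\hat D$. By Lemma \ref{shape} and rescaling, it suffices to prove that $u(\xi)\le Cu(\xi')$ when $d(x,x')$ is smaller than a fixed constant.

By Lemma \ref{shape}(a) for $\cH$, there is $\ve<1/2$ such that $\omega^{\hat D}_{(y,t)}\le C\omega^{\hat D}_{\xi'}$ for $y,x'\in B(x,2\ve)$ and $-1\le t\le0$. For such points, Lemma \ref{rep} and \eqref{piab} give
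\[
u(y,t)\le\Phi(t):=C\int_{\{\sigma<t\}}(t-\sigma)^{s-1}\int P^{\cH}_zu(y',\sigma)\,\pi_{1-\sigma}(dz)\,\omega^{\hat D}_{\xi'}(dy',d\sigma).
\]
Integrating in $t$ and using Lemma \ref{rep} again, we find
\begin{equation}\label{L1}
\int_{-1}^0\Phi(t)\,dt\le\frac Cs\,u(\xi').
\end{equation}

Let $B=B(x,\ve)$, $D=B\times(-1,2)$ and $b_0=\ve^\beta<1/2$. From now on we use Lemma \ref{shape}(a) and \eqref{J} with $r=\ve$ and $\Lambda=2/b_0$, and we take $x'$ in the corresponding ball $B(x,\delta\ve)$. In the formula $u(\xi)=\E_\xi\int u(Y_{\tau_D+z})\pi_{\tau_D}(dz)$ put $b=\tau_D+z$. We write $u(\xi)=I_1+I_2+I_3$, according to the three cases
\[
b\ge b_0;\qquad b<b_0,\ X_b\in B(x,2\ve);\qquad b<b_0,\ X_b\notin B(x,2\ve).
\]
In the last two cases $\tau_D=\tau_B$. By \eqref{stable}, given $\tau_D=a$, the variable $b$ has the density
\begin{equation}\label{k}
k(a,b)=\frac{c_s}{b}\Big(\frac a{b-a}\Big)^s=sc_s\int_{b-a}^b(b-z)^{s-1}z^{-1-s}dz,\qquad b>a .
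\end{equation}
We note that $\int_0^bk(a,b)\,da=s$.

On $\{z:a+z\ge b_0\}$ we have $\pi_a\le(1+1/b_0)\pi_{a+1}$. Since $\omega^D_\xi\le C\omega^D_{\xi'}$, Lemma \ref{rep} gives $I_1\le Cu(\xi')$.

For a Borel set $I\subset\R$, the function $\PP_y(\tau_B\in I+t)$ is caloric in $B\times\R$. Hence $\PP_x(\tau_B\in I)\le C\int_1^2\PP_x(\tau_B\in I+t)dt\le C|I|$. By \eqref{L1},
\[
I_2\le C\int_0^{b_0}\Phi(-b)\int_0^bk(a,b)\,da\,db\le Cu(\xi').
\]

To estimate $I_3$, for $b<b_0$ let $g_b=u(\cdot,-b)\one_{B(x,2\ve)^c}$ and
\[
W_b(y,t)=\E_y[k(\tau_B,t)g_b(X_t);\tau_B<t].
\]
Then $I_3=\int_0^{b_0}W_b(x,b)\,db$, whereas Lemma \ref{rep} gives $u(\xi')\ge\int_0^{b_0}W_b(x',1+b)\,db$. Almost surely, $g_b(X_t)>0$ forces $\tau_B<t$. Setting $\psi_z=z^{-1}P_zg_b$, we thus obtain from \eqref{k}
\[
W_b(y,t)=sc_s\int_0^1(1-\theta)^{s-1}\theta^{-s}\,P^B_{t-t\theta}\psi_{t\theta}(y)\,d\theta .
\]
We compare the integrands. Let $z=b\theta$, $z'=(1+b)\theta$ and $z''=z'\wedge b_0$, so that $z\le z''\le b_0$. Then
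\[
P^B_{b-z}\psi_z(x)\le CP^B_{b-z}\psi_{z''}(x)\le CP^B_{1+b-z''}\psi_{z''}(x')\le CP^B_{1+b-z'}\psi_{z'}(x').
\]
The first inequality follows from \eqref{K2}, and the second from \eqref{J}. The third holds because $z'/z''\le2/b_0$ and $P^B_{t-z}P_zg_b(x')=\E_{x'}[g_b(X_t);\tau_B>t-z]$ is nondecreasing in $z$. Thus $W_b(x,b)\le CW_b(x',1+b)$, and $I_3\le Cu(\xi')$. This proves the uniform inequality.

Conversely, suppose that \HI{s} holds uniformly. Then \eqref{K2} holds by Theorem \ref{main}, and Lemma \ref{shape}(b) holds with $K,C$ independent of $s$. Let $\xi=(x,0)$ and $\xi'=(x',1)$, with $d(x,x')<1/K$. Choose $R\in(K,K+1)$ at which the monotone functions $R\mapsto\E_y\exp(-\tau_{B(x,R)})$, $y=x,x'$, are continuous. Then $\tau_{B(x,R)}=\inf\{a:d(x,X_a)>R\}$ almost surely, for both starting points. Let $D=Q(\xi,R)$. By right-continuity, every interval $(\tau_D,\tau_D+\eta)$ contains an open interval on which $Y\notin D$. By \eqref{stable}, $S$ visits any fixed open interval of $(0,\infty)$ with probability tending to $1$ as $s\to1$. Hence $S_{\zeta_D}\to\tau_D$ from above in probability, and the laws of $Z_{\zeta_D}$ converge weakly to $\omega^D_\xi$ and $\omega^D_{\xi'}$. It follows that $\omega^D_\xi\le C\omega^D_{\xi'}$, which gives \HI{1} by Lemma \ref{shape}.
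\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}(b) and (c)]
Part (c) follows from Proposition \ref{necp}, Lemma \ref{ker}(c) and Proposition \ref{suffp}. For (b), assume \HI{1}. If $X$ is a diffusion, then \HI{s} holds by Theorem \ref{bern} and \eqref{piab}, and \eqref{K2} follows from Theorem \ref{main}.

Let $X$ be symmetric with respect to $\mu$, and write $\langle f,g\rangle=\int fg\,d\mu$. The killed semigroups are symmetric as well, see \cite[Sect.~4.1]{FOT}. Applying \HI{1} to $P_t\one_A$ gives \eqref{K1}. This implies $P_1(x,\cdot)\ll\mu$ for every $x$, because $P_2\one_A$ vanishes on a dense set when $\mu(A)=0$.

Let $d(x,A)\ge2$ and $t\le1/4$, and take $\delta$ from \eqref{J} with $\Lambda=2$. For $y\in A$ the balls $B_1=B(x,1)$ and $B_2=B(y,1)$ are disjoint. Let $f,g\ge0$ vanish outside $B(x,\delta)$ and $B(y,\delta)$ respectively. For $a,a'\in[1/2,2]$ we apply \eqref{J} in each of the two balls:
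\begin{align*}
\langle f,P_tg\rangle&\le C\langle f,P^{B_1}_aP_tg\rangle=C\langle P_tP^{B_1}_af,g\rangle\\
&\le C^2\langle P^{B_2}_{a'}P_tP^{B_1}_af,g\rangle=C^2\langle f,P^{B_1}_aP_tP^{B_2}_{a'}g\rangle .
\end{align*}
Choose $a=jt$ and $a'=2-(j+1)t$, where $j$ is an integer with $1/2\le jt\le1$. There are at least $1/(4t)$ such integers. The last inner product is then $\int f(x')\,\E_{x'}[g(X_2);E_j]\,\mu(dx')$, where
\[
E_j=\{X\in B_1\text{ on }[0,jt],\ \ X\in B_2\text{ on }[(j+1)t,2]\}.
\]
These events are pairwise disjoint. Summing over $j$, we get $\langle f,P_tg\rangle\le Ct\langle f,P_2g\rangle$.

Now partition $A$ into countably many sets, each contained in a ball $B(y,\delta)$ with $y\in A$. We obtain $P_t\one_A\le CtP_2\one_A$ $\mu$-a.e.\ in $B'=B(x,\delta)$. One more application of \eqref{J}, in $B'$, and the absolute continuity of $P_1(x,\cdot)$ give
\[
P_t(x,A)\le CP^{B'}_1P_t\one_A(x)\le CtP_3(x,A)\le CtP_4(x,A).
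\]
By Lemma \ref{ker}(b), \eqref{K2} holds.
\end{proof}

\begin{remark}\label{old}
In the setting of \cite{BGMN}, $X$ is a diffusion and $\beta=2$. The Harnack inequality for the heat kernel gives \eqref{K1}, and the Gaussian upper bound gives \eqref{exit}. By Proposition \ref{suffp} and Theorem \ref{unif}, \HI{s} holds uniformly in $s$.

The solutions in that paper are functions $u\ge0$ in the $L^2$-domain of $\cH^s$, with $\cH^su=0$ a.e.\ in a cylinder $D$, say of height $T$. Let $R_\ell=e^{-\ell\cH^s}$ be the semigroup of $Z$, and put $u_n=n\int_0^{1/n}R_\ell u\,d\ell\ge0$ and $f_n=n(u-R_{1/n}u)$. Dynkin's formula gives, for a.e.\ $\xi$,
\[
u_n(\xi)=\E_\xi u_n(Z_{\zeta_D})+\E_\xi\int_0^{\zeta_D}f_n(Z_\ell)\,d\ell .
\]
The last term has $L^2$ norm at most $U([0,T])\|f_n\|_{L^2(D)}$, which tends to $0$, and $u_n\to u$ in $L^2$. So $u$ is an a.e.\ limit of solutions in the sense of Definition \ref{sol}, and \HI{s} applies to it with essential extrema. These solutions extend to all later times, since $Z$ only moves backwards in time. As $d$ is a length distance and $\beta=2$, the usual chaining argument then gives the inequality on the cylinders of \cite[Theorem 1.2]{BGMN}.
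\end{remark}

\section{Two examples}\label{ex}

We finally prove Theorem \ref{unif}(d). Let $M=\R/\mathbb Z$, $\beta=2$, and
\[
\La f(x)=f''(x)+\int(f(y)-f(x))J(x,dy).
\]
We denote by $G_t$ the heat semigroup of the circle, and also its kernel.

\begin{example}[\HI{1} without \HI{s}]
Let $J(x,\cdot)=\delta_0$, so that $X$ is a Brownian motion sent to $0$ at rate one. Its transition density is
\[
p_t(x,y)=e^{-t}G_t(x,y)+\int_0^te^{-a}G_a(0,y)\,da .
\]
For $A=(-\ve,\ve)$ we have $t^{-1}P_t(1/2,A)\to1$ as $t\to0$, while $P_{1/16}(1/2,A)\to0$ as $\ve\to0$. So \eqref{K2} fails, and with it \HI{s} for every $s<1$.

We check condition (b) of Lemma \ref{shape} for $\cH$, with $K=3$ and $\xi=(x,0)$. For $r>1$ the balls are the whole circle, and it suffices to note that $p_t\asymp1$ for $t\ge1$. For $r\le1$, let $Y^0$ be the space-time Brownian motion and $\tau$ its exit time from $Q(\xi,2r)$. Stopping at $\tau$ or at the first jump, whichever comes first, gives
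\[
u(y,t)=\E_{(y,t)}[e^{-\tau}u(Y^0_\tau)]+\int_0^\infty e^{-a}\,\PP_{(y,t)}(\tau>a)\,u(0,t-a)\,da .
\]
Since $\tau\le8$, the first term is handled by the classical Harnack inequality. The second is at most $\int_{-4r^2}^0u(0,\sigma)d\sigma$ at $\xi$, and at least a fixed multiple of this integral at $(x',r^2)$. Thus \HI{1} holds.
\end{example}

\begin{example}[\HI{s} without \HI{1}]
Let $F=\{(x,y):\frac1{20}<|x|+|y-\frac12|<\frac1{10}\}$. Let $J(x,dy)=J(x,y)dy$, where $J(x,y)=0$ if $(x,y)$ or $(y,x)$ belongs to $F$, and $J(x,y)=1$ otherwise. The process is symmetric.

For $A=(\frac{11}{20}-\ve,\frac{11}{20})$ and $x\in B=B(0,\frac1{20})$ we have $J(x,A)=(\ve-|x|)_+$. By Duhamel's formula, $z^{-1}P_z\one_A\to J(\cdot,A)$ uniformly in $B$ as $z\to0$. If \HI{1} held, \eqref{J} with $a=0$ would give $\ve\le CP^B_1[J(\cdot,A)](0)\le C\ve^2$, which is false for small $\ve$.

We now verify \eqref{K1} and \eqref{K2}. The jump rate is at most $1$, so for $t\le2$ the expansion in the number of jumps gives
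\[
p_t\asymp G_t+q_t+t^2,\qquad q_t=\int_0^tG_aJG_{t-a}\,da .
\]
Indeed, the terms with at least two jumps add up to at most $Ct^2$. The term with two jumps is at least $ct^2$, because $JG_aJ\ge\langle\one_I,G_a\one_I\rangle\ge|I|^2$ for $I=[\frac15,\frac3{10}]$. The kernels $G_t$ and $t^2$ satisfy the inequalities \eqref{K1} and \eqref{K2}. As for $q_t$, the set $\{J=1\}$ is a finite union of nondegenerate closed polygons, and hence $J\le CG_hJG_h$ for $0<h\le1$. Let $0<a<t$, $2t\le T\le2$ and $d(x,x')^2\le T$. For every $a'\in[a+T/4,a+3T/8]$, comparison of Gaussian kernels gives
\[
G_aJG_{t-a}(x,y)\le CG_{a+T/8}JG_{t-a+T/8}(x,y)\le CG_{a'}JG_{T-a'}(x',y).
\]
Averaging in $a'$ and then in $a$, we obtain $q_t(x,y)/t\le Cq_T(x',y)/T$. This proves \eqref{K1} for $t\le1$, and for $t\ge1$ we have $p_t\asymp1$. It also proves \eqref{K2} for $2t\le T$, and the range $T<2t$ follows from \eqref{chain}. By Theorem \ref{main}, \HI{s} holds for every $s\in(0,1)$. By Theorem \ref{unif}(a), its constants cannot be independent of $s$.
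\end{example}

\end{document}
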